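\documentclass[12pt]{amsart}
\usepackage[top=0.75in, bottom=0.75in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Self-Similar Profiles of the CKY Model]{An Elementary Construction of the Self-Similar Profiles of the CKY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hou and Liu on the self-similar profiles of the CKY model, a 1D model for the 3D axisymmetric Euler equations. The original proof is computer-assisted and covers the leading orders $s=2,3,4,5$ of the density. The present one rests on a single integral identity, needs no computer, and covers every $s\geq 2$. We also recover the analyticity of the profiles at the origin and at infinity.
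\end{abstract}
\maketitle

\section{Introduction and Main Results}
\label{intro}
Singularity formation in the 3D Euler equations is a central problem of mathematical fluid mechanics, and 1D models have long served to isolate its mechanisms. This paper concerns the self-similar solutions of one such model.

Luo and Hou \cite{LH} observed numerically that an axisymmetric Euler flow in a cylinder can become singular on the wall, a scenario later established with computer assistance by Chen and Hou \cite{CH}. A 1D model for the dynamics on the wall was introduced by Hou and Luo \cite{HLuo}, and its blowup was proved by Choi, Hou, Kiselev, Luo, \v{S}ver\'ak and Yao \cite{CHKLSY}. Choi, Kiselev and Yao \cite{CKY} simplified the Biot--Savart law and proved blowup for the resulting system on $[0,1]$, known as the CKY model:
\begin{equation}
\label{cky}
w_t+uw_x=\varrho_x,\qquad \varrho_t+u\varrho_x=0,\qquad u(x,t)=-x\int_x^1\frac{w(y,t)}{y}\,\dd y.
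\end{equation}
Here $w$, $\varrho$ and $\varrho_x$ vanish at $x=0$. To describe a singularity at the origin, one replaces the upper limit $1$ by $\infty$ and sets
\[
\varrho=(T-t)^{c_l-2}\rho(\xi),\quad w=(T-t)^{-1}W(\xi),\quad u=(T-t)^{c_l-1}U(\xi),\quad \xi=\frac{x}{(T-t)^{c_l}}.
\]
This leads to the self-similar equations on $\mathbf{R}^+$,
\begin{subequations}
\label{targ}
\begin{align}
(2-c_l)\rho+(c_l\xi+U)\rho'&=0,\label{targrho}\\
W+(c_l\xi+U)W'-\rho'&=0,\label{targw}\\
U(\xi)&=-\xi\int_\xi^\infty\frac{W(\eta)}{\eta}\,\dd\eta.\label{BS}
\end{align}
\end{subequations}
The Biot--Savart law \eqref{BS} is equivalent to a local relation and a decay condition,
\begin{subequations}
\begin{align}
(U/\xi)'&=W/\xi,\label{lbs}\\
\lim_{\xi\to\infty}U(\xi)/\xi&=0.\label{decay}
\end{align}
\end{subequations}

Hou and Liu \cite{HL} proved that \eqref{targ} has a discrete family of solutions, indexed by the order $s$ to which $\rho$ vanishes at $0$. For each $c_l>2$ they solve \eqref{targrho}, \eqref{targw} and \eqref{lbs} starting from the origin, and they look for a zero of $G(c_l)=\lim_{\xi\to\infty}U/\xi$. They obtain the continuity of $G$ from a chain of successively sharper growth estimates. They obtain its change of sign by integrating the equations on a computer with rigorous control of truncation and roundoff errors. This computation has to be repeated for each $s$; it is described for $s=2$ and reported for $s=3,4,5$.

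For the Hou--Luo model, Chen, Hou and Huang \cite{CHH} later proved self-similar blowup with computer assistance, and computer-free results were obtained by Huang, Qin, Wang and Wei \cite{HQWW} and by Huang and Li \cite{HuLi}. It is suggested in \cite{HQWW} that the Schauder fixed-point method of that paper might apply to the CKY model too. We know of no earlier computer-free proof of the Hou--Liu theorem, and of no earlier proof for all $s$.

We prove the two main theorems of \cite{HL} in the following form.

\begin{Thm}
\label{main}
For every integer $s\geq2$ there is a scaling exponent $c_l$, with
\[
2+\frac1{s-1}<c_l<s+6,
\]
for which \eqref{targ} has a smooth solution on $[0,\infty)$ such that $\rho,W>0$ on $(0,\infty)$ and $\rho$ vanishes at $\xi=0$ to order exactly $s$.
\end{Thm}

\begin{Thm}
\label{analytic}
These profiles $W$, $U$, $\rho$ are analytic at $\xi=0$. As functions of $\theta=\xi^{-1/c_l}$, the quantities $W$, $U/\xi$, $\rho/\xi$ are analytic at $\theta=0$, where they vanish to orders exactly $1$, $1$, $2$.
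\end{Thm}

The idea is the following. Along the characteristics, the unknowns $v=c_l+U/\xi$, $W$ and $P=\rho'$ solve a quadratic autonomous system. If we use $\ell=W+\log(v/v_0)$ as the independent variable, where $v_0$ is the value of $v$ at the origin, then
\[
\frac{\dd P}{\dd\ell}=c_l-2-(v+W).
\]
Since $P$ vanishes at both ends of the orbit, \emph{the mean value of $v+W$ with respect to $\ell$ is $c_l-2$}. We bound $v+W$ below by a tangent line and above by a chord. The first bound gives global existence, the finiteness of $G$, and $G<0$ for small $c_l$. The second gives $G>0$ for large $c_l$. For $s=2$ we get $G(3)<0<G(8)$, which are exactly the two inequalities verified by computer in \cite{HL}.

The shooting function $G$, the use of a power series at the origin and the variable $\theta$ are taken from \cite{HL}, although no result of that paper is used. The unknown $\rho'$ is also used in \cite{CHH,HQWW}, following characteristics is the basis of the blowup proof in \cite{CKY}, and passing to an autonomous system is a classical device for self-similar problems. What we add is the variable $\ell$ and its consequences.

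The paper is arranged as follows. Section~\ref{nearfield} constructs solutions without the decay condition. Section~\ref{matching} shows that $G$ is continuous, and Section~\ref{signs} shows that it changes sign, which proves Theorem~\ref{main}. Section~\ref{farfield} treats the far field. Section~\ref{finite}, which is not needed for the two theorems, adds that $G$ has only finitely many zeros for each $s$.

\section{Construction of Solutions from the Near Field}
\label{nearfield}
In this section we solve \eqref{targrho}, \eqref{targw} and \eqref{lbs} on $\mathbf{R}^+$ for every $c_l>2$. Fix an integer $s\geq2$ and write
\[
a=c_l-2>0,\qquad v_0=a/s,\qquad \mu=a-v_0=(s-1)v_0 .
\]
Put $v=c_l+U/\xi$ and $P=\rho'$, and let a dot denote $\dd/\dd\tau=\xi v\,\dd/\dd\xi$. Then \eqref{lbs}, \eqref{targw} and the derivative of \eqref{targrho} become
\begin{equation}
\label{sys}
\dot v=vW,\qquad \dot W=P-W,\qquad \dot P=(a-v-W)P.
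\end{equation}
We first construct an orbit of \eqref{sys} leaving the equilibrium $(v_0,0,0)$, and then return to the variable $\xi$.

\begin{Lem}
\label{series}
System \eqref{sys} has a solution for $\tau<0$ of the form
\begin{equation}
\label{taylor}
(v,W,P)=(v_0,0,0)+\sum_{n\geq1}(v_n,W_n,P_n)z^n,\qquad z=e^{\mu\tau},
\end{equation}
with $W_1,P_1>0$. The series converges for $|z|<1$, and its value at $\tau=-1$ is continuous in $a$.
\end{Lem}
\begin{proof}
Matching the coefficients of $z^n$ gives
\begin{gather*}
(n-1)\mu P_n=-\sum_{k=1}^{n-1}(v_k+W_k)P_{n-k},\qquad (n\mu+1)W_n=P_n,\\
n\mu v_n=v_0W_n+\sum_{k=1}^{n-1}v_kW_{n-k}.
\end{gather*}
The coefficient $P_1$ is free, and we take $P_1=\mu/2$. The others are then determined and are continuous in $a$. All of them are bounded by $M=\mu/2$. Indeed, suppose this holds for the indices $1\leq k<n$. Then $|P_n|\leq 2M^2/\mu=M$, next $|W_n|\leq|P_n|\leq M$, and finally, since $v_0\leq\mu$,
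\[
|v_n|\leq\frac{\mu M+(n-1)M^2}{n\mu}\leq M.
\]
So the series converges for $|z|<1$, and at $z=e^{-\mu}$ it converges locally uniformly in $a$.
\end{proof}

The next theorem contains the identity on which the paper rests.

\begin{Thm}
\label{global}
The solution \eqref{taylor} extends to all $\tau\in\mathbf{R}$, with $v,W,P>0$. The function
\[
\ell=W+\log(v/v_0)
\]
increases from $0$ to a limit $L\leq2\max(1,a)\log s$. As $\tau\to\infty$, the function $v$ increases to $v_\infty=v_0e^L$, and $W,P\to0$. Moreover,
\begin{equation}
\label{mean}
a=\frac1L\int_0^L(v+W)\,\dd\ell .
\end{equation}
\end{Thm}
\begin{proof}
Consider the maximal extension of the solution. All three components are positive near $\tau=-\infty$. They stay positive, because $v$ and $P$ solve linear homogeneous equations and $\frac{\dd}{\dd\tau}(e^\tau W)=e^\tau P$. Thus $y=\log(v/v_0)$ and $\ell=y+W$ satisfy
\[
\dot y=W>0,\qquad \dot\ell=P>0,
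\]
and both increase from $0$. We take $\ell$ as the independent variable. The last equation of \eqref{sys} then reads
\begin{equation}
\label{key}
\frac{\dd P}{\dd\ell}=a-v-W,\qquad P\to0\ \text{ as }\ \ell\to0.
\end{equation}
Let $m=\min(1,a)$. Since $v=ae^{y-\log s}\geq a(1+y-\log s)$, we have
\[
a-v-W\leq a\log s-ay-W\leq a\log s-m\ell .
\]
Integrating \eqref{key} gives $0<P\leq a\ell\log s-m\ell^2/2$. Hence $\ell<2\max(1,a)\log s$, and $P$ is bounded. So are $W\leq\ell$ and $v\leq v_0e^\ell$, and the solution is therefore global.

As $\tau\to\infty$, the monotone functions $y$ and $\ell$ converge. Then $W=\ell-y$ converges, and $P$ converges by \eqref{key}. Both limits are $0$, because $W=\dot y$ and $P=\dot\ell$ are integrable. It follows that $v\to v_0e^L$, and integrating \eqref{key} over $(0,L)$ gives \eqref{mean}.
\end{proof}

\begin{Thm}
\label{profiles}
For every $c_l>2$ this orbit defines a smooth solution of \eqref{targrho}, \eqref{targw} and \eqref{lbs} on $[0,\infty)$. It is analytic at $\xi=0$, it has $\rho,W>0$ for $\xi>0$, and $\rho$ vanishes at $0$ to order exactly $s$.
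\end{Thm}
\begin{proof}
Let $\zeta=e^{v_0\tau}$, so that $z=\zeta^{s-1}$. Let $\xi(\tau)$ be the solution of $\dot\xi=v\xi$ given for $\tau<0$ by
\begin{equation}
\label{xi}
\xi=\zeta\exp\Big(\sum_{n\geq1}\frac{v_n}{n\mu}\,\zeta^{n(s-1)}\Big).
\end{equation}
Since $v>v_0$, the map $\tau\mapsto\xi$ is a diffeomorphism of $\mathbf{R}$ onto $(0,\infty)$. Define
\begin{equation}
\label{back}
U=\xi(v-c_l),\qquad \rho=\xi vP/a .
\end{equation}
Then $\dot\rho/\rho=v+W+(a-v-W)=a$. This is \eqref{targrho}, and it shows that $\rho'=a\rho/(\xi v)=P$. The first two equations of \eqref{sys} are now \eqref{lbs} and \eqref{targw}.

By \eqref{xi} and the inverse function theorem, $\zeta=\xi+O(\xi^2)$ is analytic in $\xi$ at $0$. Hence so are $v,W,P,U,\rho$, and $\rho=(P_1/s)\xi^s+O(\xi^{s+1})$.
\end{proof}

\section{Dependence on the Scaling Exponent}
\label{matching}
In this section we study the function
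\[
G(c_l)=\lim_{\xi\to\infty}\frac{U(\xi)}{\xi}=v_\infty-c_l=\frac as\,e^L-a-2,
\]
which is finite by Theorem~\ref{global}. The solution in Theorem~\ref{profiles} satisfies the decay condition \eqref{decay} exactly when $G(c_l)=0$.

\begin{Thm}
\label{cont}
We have $v_\infty>a$, and $G$ is continuous on $(2,\infty)$.
\end{Thm}
\begin{proof}
The positive function $vP$ tends to $0$ as $\tau\to\infty$ and satisfies $\frac{\dd}{\dd\tau}(vP)=(a-v)vP$. So $v$ exceeds $a$ at some time, and $v_\infty>a$. If $v(\tau_0)>a$, then $\dot P\leq-(v(\tau_0)-a)P$ on $[\tau_0,\infty)$, and therefore
\begin{equation}
\label{tail}
0\leq L-\ell(\tau_0)=\int_{\tau_0}^\infty P\,\dd\tau\leq\frac{P(\tau_0)}{v(\tau_0)-a}.
\end{equation}
Given $a_0>0$ and $\epsilon>0$, fix $\tau_0$ so large that for $a=a_0$ we have $v(\tau_0)>a$ and the right side of \eqref{tail} is less than $\epsilon$. By Lemma~\ref{series} and continuous dependence for ODEs, the solution at time $\tau_0$ is continuous in $a$. So both inequalities persist for $a$ near $a_0$, and then
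\[
|L(a)-L(a_0)|\leq\epsilon+|\ell(\tau_0;a)-\ell(\tau_0;a_0)|.
\]
Letting $a\to a_0$ and then $\epsilon\to0$ shows that $L$, and hence $G$, is continuous.
\end{proof}

\section{Existence of Profiles of Every Leading Order}
\label{signs}
In this section we show that $G$ changes sign and finish the proof of Theorem~\ref{main}.

\begin{Lem}
\label{sign}
If $2<c_l\leq2+\frac1{s-1}$, then $G(c_l)<0$. If $c_l\geq s+6$, then $G(c_l)>0$.
\end{Lem}
\begin{proof}
In the first case $a\leq\frac1{s-1}\leq1$, so $L\leq2\log s$ by Theorem~\ref{global}. Hence
\[
G(c_l)\leq as-a-2\leq-1 .
\]

In the second case $a\geq s+4\geq6$. We have $v+W\leq v_0e^\ell+\ell$. The right side is convex in $\ell$, so its mean over $[0,L]$ is at most the average of its endpoint values. By \eqref{mean},
\begin{equation}
\label{chord}
2a\leq v_0+v_\infty+L.
\end{equation}
Suppose that $G(c_l)\leq0$, that is, $v_\infty\leq a+2$. Then $e^L\leq s(1+2/a)\leq4s/3$. Since $\log x\leq x/e$ and $e>8/3$, this gives $L<s/2$. As $v_0\leq a/2$, inequality \eqref{chord} yields $2a<a/2+(a+2)+s/2$. This says $a<s+4$, a contradiction.
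\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{cont}, Lemma~\ref{sign} and the intermediate value theorem, $G$ has a zero $c_l$ in $(2+\frac1{s-1},s+6)$. For this $c_l$ the solution in Theorem~\ref{profiles} satisfies \eqref{decay}, and integrating \eqref{lbs} from $\xi$ to $\infty$ gives \eqref{BS}.
\end{proof}

\begin{Rem}
The interval is not meant to be sharp. The values computed in \cite{HL} are $c_l\approx3.80$, $3.32$, $3.16$, $3.08$ for $s=2,3,4,5$.
\end{Rem}

\section{Behavior of the Profiles in the Far Field}
\label{farfield}
In this section we prove Theorem~\ref{analytic}. Analyticity at the origin is part of Theorem~\ref{profiles}. At infinity we apply Picard's iteration on a real interval and on a complex disc at the same time.

\begin{proof}[Proof of Theorem~\ref{analytic}]
Here $v_\infty=c_l=a+2$. Put
\[
\sigma=e^{-\tau},\qquad W=\sigma f,\qquad P=\sigma^2g,\qquad c_l-v=\sigma h .
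\]
System \eqref{sys} becomes
\begin{equation}
\label{far}
v_\sigma=-vf,\qquad f_\sigma=-g,\qquad g_\sigma=(f-h)g.
\end{equation}
Since $\dot P/P\to-2$, we have $P=O(e^{-3\tau/2})$ as $\tau\to\infty$. So $\dot f=e^\tau P$ is positive and integrable, and $f$ has a limit $f_0>0$ as $\sigma\to0$. Integrating the first equation of \eqref{far} from $0$ gives
\[
h=\mathcal A(vf),\qquad\text{where}\quad \mathcal A\phi(\sigma)=\int_0^1\phi(t\sigma)\,\dd t .
\]
Thus $h\to c_lf_0$, and by the last equation of \eqref{far}, $g$ has a limit $g_0>0$. Therefore $Y=(v,f,g)$ is continuous up to $\sigma=0$, with value $Y_0=(c_l,f_0,g_0)$ there, and
\begin{equation}
\label{picard}
Y(\sigma)=Y_0+\int_0^\sigma F[Y]\,\dd\sigma',\qquad F[Y]=\big(-vf,\ -g,\ (f-\mathcal A(vf))g\big).
\end{equation}

Consider two Banach spaces of $\mathbf{C}^3$-valued functions with the supremum norm. The first consists of the continuous functions on $[0,r]$. The second consists of the continuous functions on the disc $|\sigma|\leq r$ that are holomorphic in its interior. The operator $\mathcal A$ acts with norm $1$ in both settings. Hence $F$ is bounded and Lipschitz on the closed unit ball about $Y_0$ in each space, with constants independent of $r$. For small $r$, the right side of \eqref{picard} is then a contraction of both balls, and our solution $Y$ lies in the first. The fixed point in the second ball restricts to a fixed point in the first, so it coincides with $Y$ on $[0,r]$. Thus $v,f,g,h$ are analytic at $\sigma=0$.

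Finally, $\dd\log\xi/\dd\sigma=-v/\sigma=-c_l/\sigma+h$, so for some $C>0$,
\[
\theta=\xi^{-1/c_l}=C\sigma\exp\Big(-\frac1{c_l}\int_0^\sigma h\,\dd\sigma'\Big).
\]
By the inverse function theorem, $\sigma$ is analytic in $\theta$, with a simple zero at $\theta=0$. By \eqref{back},
\[
W=\sigma f,\qquad U/\xi=-\sigma h,\qquad \rho/\xi=\sigma^2vg/a .
\]
Since $v,f,g,h$ are positive at $\sigma=0$, the theorem follows.
\end{proof}

\section{Finiteness of the Set of Scaling Exponents}
\label{finite}
The family in Theorem~\ref{main} is discrete in the sense of \cite{HL}: it is indexed by the integer $s$. In this section we add that, for a fixed $s$, the decay condition selects only finitely many $c_l$. We do not prove that it selects exactly one, which the numerics of \cite{HL} suggest.

\begin{Thm}
For each $s\geq2$, the function $G$ is real analytic on $(2,\infty)$ and has finitely many zeros.
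\end{Thm}
\begin{proof}
By Lemma~\ref{sign} the zeros lie in a compact subinterval and $G\not\equiv0$. So it suffices to show that $v_\infty$ is analytic near each $a_0>0$. The bounds in Lemma~\ref{series} hold for complex $a$ with $\operatorname{Re}a>0$, with $M=|\mu|/2$. Hence the solution at any fixed time is holomorphic in $a$ near $a_0$.

Write $v_*=v_\infty(a_0)=a_0+4\delta$, where $\delta>0$ by Theorem~\ref{cont}, and take $0<\epsilon<\delta/(1+v_*+\delta)$. Choose a time $\tau_0$ and a complex disc about $a_0$, of radius less than $\delta$, on which
\[
|v(\tau_0)-v_*|<\epsilon,\qquad |W(\tau_0)|+|P(\tau_0)|/\delta<\epsilon .
\]
As long as $|v-v_*|\leq\delta$ and $|W|\leq\delta$ on $[\tau_0,\tau]$, we have $\operatorname{Re}(a-v-W)\leq-\delta$ there, and so $\int_{\tau_0}^\tau|P|\leq|P(\tau_0)|/\delta$. Duhamel's formula for $\dot W=P-W$, followed by $\dot v=vW$, then gives
\[
|W(\tau)|<\epsilon<\delta,\qquad \int_{\tau_0}^\tau|W|<\epsilon,\qquad |v(\tau)-v_*|<\epsilon+(v_*+\delta)\epsilon<\delta .
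\]
These bounds therefore hold for all $\tau\geq\tau_0$. The functions $a\mapsto v(\tau;a)$ are thus holomorphic and uniformly bounded on the disc, and they converge pointwise as $\tau\to\infty$ because $W$ is integrable. By Vitali's theorem their limit is holomorphic.
\end{proof}

\end{document}
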